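\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\pd}{pd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Noetherian rings of pure global dimension one]{Noetherian Rings of Pure Global Dimension One and Brown--Adams Representability}
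\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the commutative Noetherian rings of pure global dimension at most one, and those whose derived category satisfies Brown--Adams representability. In particular, a Noetherian local ring has pure global dimension at most one if and only if it has countably many ideals.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of L. Kulikov states that a subgroup of a direct sum of cyclic groups is again such a sum. It implies that $\Z$ has pure global dimension at most one, meaning that pure submodules of pure-projective modules are pure-projective. The commutative rings of pure global dimension zero are the Artinian principal ideal rings \cite{Warfield}, but the next case is much less understood. It includes all Dedekind domains and, by a theorem of L. Gruson and C. Jensen, all countable rings \cite{GJ}. In the other direction, D. Baer, H. Brune, and H. Lenzing, among others, found lower bounds for algebras over uncountable fields \cite{BBL,JL}. To our knowledge, no characterization has been given, even for Noetherian local rings.

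The same problem arises for derived categories. We say that $D(R)$ satisfies \emph{Brown--Adams representability} if every cohomological functor on the perfect complexes is the restriction of some $\Hom_{D(R)}(-,M)$, and every natural transformation between two such restrictions comes from a morphism in $D(R)$. The corresponding statement for spectra is a theorem of J. F. Adams \cite{Adams}. A. Neeman proved it for countable rings, and B. Keller found a ring for which it fails \cite{Neeman}. J. D. Christensen, Keller, and Neeman asked how it is related to the pure global dimension of $R$, and answered this for hereditary rings \cite{CKN}. Recently I. Bird returned to the question of which rings have the property, and showed that they have pure global dimension at most one \cite{Bird}. We solve both problems for all commutative Noetherian rings.

\begin{theorem}\label{main modules}
A commutative Noetherian ring $R$ has pure global dimension at most one if and only if
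\begin{itemize}
\item[(a)] for every prime $\p$ with uncountable residue field, the maximal ideal of $R_\p$ is principal, and
\item[(b)] every non-minimal prime is comparable with only countably many primes.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main derived}
The derived category of a commutative Noetherian ring $R$ satisfies Brown--Adams representability if and only if
\begin{itemize}
\item[(a$'$)] for every prime $\p$ with uncountable residue field, $R_\p$ is a discrete valuation ring or has length at most two, and
\item[(b$'$)] every prime $\p$ such that $R_\p$ is not a field is comparable with only countably many primes.
\end{itemize}
\end{theorem}

For reduced rings the two sets of conditions agree. For semilocal rings, (a) and (b) together say that $R$ has countably many ideals. Hence the rings constructed by S. Loepp and A. Michaelsen \cite{LM} give uncountable examples of both properties in every finite dimension. We also determine when each countable subset of a module lies in a countably generated pure submodule, which answers the countable case of a question of M. Hrbek, L. Positselski, and A. Sl\'avik \cite[Remark 3.6]{HPS}.

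We prove the two theorems together, in two main steps. First, we show that a direct limit of pure projective dimension at most one satisfies a certain factorization identity. Whenever one of our conditions fails, we construct a direct system that violates this identity. Second, we show that the conditions leave only countably many finitely generated modules, or perfect complexes, over each $R_\p$. We then divide the non-minimal primes into countable classes, and filter an arbitrary module or complex by countably generated pieces, one class at a time.

Section 2 contains background. We prove that (b) and (b$'$) are necessary in section 3, and that (a) and (a$'$) are necessary in section 4. We count modules and complexes in section 5, construct the filtration in section 6, and complete the proofs in section 7.

\section{Preliminaries}

Throughout, $R$ is a commutative Noetherian ring, and finite sets count as countable. We write $k(\p)$ for the residue field of $R_\p$. Let $\Sigma$ be the complement of the union of the minimal primes, and let $Q=\Sigma^{-1}R$. Then $Q$ is the product of the rings $R_\p$ with $\p$ minimal. We often use that submodules of countably generated $R$-modules are countably generated.

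We work in two cases at once. In the \emph{module case}, an \emph{object} is an $R$-module, and $\A=\A(R)$ is the category of finitely generated modules. In the \emph{derived case}, an object is a cochain complex of $R$-modules, and $\A=\A(R)$ is the homotopy category of bounded complexes of finitely generated projective modules. Subobjects, quotients, and direct limits are those of modules or complexes. An object is countably generated if all of its terms are. Every statement applies to both cases unless we say otherwise.

A \emph{functor} will mean an additive contravariant functor from $\A$ to abelian groups. For a functor $N$, an element $a\in N(Y)$, and a morphism $v:X\to Y$, we write $av$ for $N(v)(a)$. The values of a functor are $R$-modules, so functors can be localized and tensored with $R$-modules. Each object $M$ defines a functor $h_M=\Hom(-,M)$, where $\Hom$ is taken in $D(R)$ in the derived case. Functors form an abelian category with enough injectives, in which the $h_X$ with $X\in\A$ are projective generators.

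\begin{definition}
Let $\delta(R)$ be the supremum of $\pd h_M$ over all objects $M$.
\end{definition}

In the module case, $\pd h_M$ is the pure projective dimension of $M$, so $\delta(R)$ is the pure global dimension of $R$; see \cite{JL}. For the derived case we use the following theorem.

\begin{theorem}[{\cite{Neeman}; see also \cite[Introduction]{CKN}}]\label{neeman}
The category $D(R)$ satisfies Brown--Adams representability if and only if $\delta(R)\le1$ in the derived case.
\end{theorem}

For $X\in\A$, both $\Hom(X,-)$ and $\Ext^1(X,-)$ commute with direct limits. Thus $h_M\otimes L=h_{M\otimes L}$ for every flat module $L$, and $h_M(X)_\p=\Hom(X_\p,M_\p)$. A subobject $L\subseteq M$ gives an exact sequence
\begin{equation}\label{les}
h_L(X)\to h_M(X)\to h_{M/L}(X)\to\Ext^1(X,L)\to\Ext^1(X,M).
\end{equation}
If $h_M\to h_{M/L}$ is surjective at $\p$, then $h_L\to h_M$ is injective at $\p$. This is automatic for modules, and it holds for complexes because $\A$ is closed under shifts.

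Given morphisms $v_n:X_n\to X_{n+1}$ in $\A$ for $n\ge0$, the functor $F=\varinjlim h_{X_n}$ has the telescope resolution $0\to\bigoplus h_{X_n}\to\bigoplus h_{X_n}\to F\to0$. So $\pd F\le1$, and $\Ext^1(F,N)$ is the cokernel of
\begin{equation}\label{telescope}
\prod_nN(X_n)\to\prod_nN(X_n),\qquad (a_n)\mapsto(a_n-a_{n+1}v_n).
\end{equation}

\begin{lemma}\label{countably generated}
If the object $M$ is countably generated, then $\pd h_M\le1$.
\end{lemma}
\begin{proof}
It suffices to write $h_M$ as the direct limit of a sequence as above. A countably generated module is the union of a sequence of finitely generated submodules. For a complex, list generators of $H^*(M)$. Starting with $X_0=0$, we build bounded complexes $X_n$ of finite free modules with chain maps to $M$. To obtain $X_{n+1}$ from $X_n$, adjoin a basis cocycle mapping to the $n$th generator, and adjoin finitely many basis elements whose coboundaries generate the kernel of $H^*(X_n)\to H^*(M)$. Then $\bigcup X_n\to M$ is a quasi-isomorphism.
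\end{proof}

\begin{lemma}\label{localize}
For every prime $\p$, we have $\delta(R_\p)\le\delta(R)$.
\end{lemma}
\begin{proof}
Every member of $\A(R_\p)$ is isomorphic to $X_\p$ for some $X\in\A(R)$. For complexes, this is seen by rescaling the differentials so that their matrices lift to a complex over $R$. Since $\Hom(X_\p,Y_\p)=\Hom(X,Y)_\p$, localization takes functors on $\A(R)$ to functors on $\A(R_\p)$. It is exact, preserves direct sums, and takes $h_M$ to $h_{M_\p}$. Hence it preserves projective resolutions. Finally, every object over $R_\p$ has the form $M_\p$.
\end{proof}

Our last preliminary lemma is a tool for counting primes.

\begin{lemma}\label{count primes}
Let $\Sigma'\subseteq\Sigma$ be countable. There are only countably many primes $\q$ such that every height one prime contained in $\q$ meets $\Sigma'$.
\end{lemma}
\begin{proof}
A height one prime meeting $\Sigma'$ is minimal over an element of $\Sigma'$, so there are countably many of these. It suffices to show that each non-minimal prime $\q$ is a finite sum of height one primes. Let $J$ be the sum of the height one primes in $\q$; finitely many of them already have sum $J$. By the principal ideal theorem, $\q\cap\Sigma\subseteq J$. So $\q$ lies in the union of $J$ and the minimal primes, and prime avoidance gives $\q=J$.
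\end{proof}

\section{Restrictions on the Spectrum}

All of our lower bounds come from direct systems of the following kind.

\begin{definition}
Let $\Lambda$ be a set, and order the formal commutative monomials in $\Lambda$ by divisibility. A \emph{$\Lambda$-system} is a direct system of objects $X_f\in\A$ indexed by these monomials. We denote its maps by $u_{g,f}:X_f\to X_g$ for $f\mid g$, and we write $u_f=u_{f,1}$.
\end{definition}

The proof of the next lemma combines a closure argument used by Kaplansky and Osofsky for quotient fields \cite{Kaplansky,Osofsky} with Bass's telescope argument \cite{Bass}.

\begin{lemma}\label{factor}
Suppose $\delta(R)\le1$. Given a $\Lambda$-system and $\mu\in\Lambda$, there is a countable subset $\Lambda'\subseteq\Lambda$ with the following property. For every $\lambda\in\Lambda$, there are a monomial $f$ in $\Lambda'$ and morphisms $a:X_{f\mu}\to X_f$ and $b:X_\lambda\to X_f$ such that, in $\A$,
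\begin{equation}\label{identity}
u_f=a\,u_{f\mu}+b\,u_\lambda.
\end{equation}
\end{lemma}
\begin{proof}
For $\Theta\subseteq\Lambda$, let $f$ range over the monomials in $\Theta$ and form the exact sequence
\[0\to K_\Theta\to\bigoplus_fh_{X_f}\to F_\Theta\to0,\qquad F_\Theta=\varinjlim_fh_{X_f}.\]
If $e_f$ is the identity in the summand $h_{X_f}$, then $K_\Theta$ is generated by the elements $e_f-e_gu_{g,f}$. Thus $K_\Theta\subseteq K_\Lambda$, the formation of $K_\Theta$ commutes with directed unions, and $K_\Theta$ is countably generated when $\Theta$ is countable.

We have $F_\Lambda=h_M$ for $M=\varinjlim X_f$, so $K_\Lambda$ is projective. Embed it in a functor $L=\bigoplus_{\beta\in B}h_{Y_\beta}$, where $Y_\beta\in\A$, with a retraction $\rho:L\to K_\Lambda$. For $B'\subseteq B$, let $L_{B'}$ be the partial sum. Starting from $\Theta_0=\{\mu\}$, choose increasing sequences of countable sets $\Theta_n\subseteq\Lambda$ and $B_n\subseteq B$ such that
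\[K_{\Theta_n}\subseteq L_{B_n}\quad\text{and}\quad\rho(L_{B_n})\subseteq K_{\Theta_{n+1}}.\]
Let $\Lambda'$ and $B'$ be their unions. Projection onto $L_{B'}$ followed by $\rho$ retracts $K_\Lambda$ onto $K_{\Lambda'}$. Hence $\Ext^1(F_\Lambda,N)\to\Ext^1(F_{\Lambda'},N)$ is surjective for every functor $N$.

Now fix $\lambda\in\Lambda$. Choose a cofinal sequence $1=f_0,f_1,\ldots$ of monomials in $\Lambda'$ with $f_n\mu\mid f_{n+1}$. The map $F_{\Lambda'}\to F_\Lambda$ factors through $F''=\varinjlim h_{X_{f_n\lambda}}$, so $\Ext^1(F'',N)\to\Ext^1(F_{\Lambda'},N)$ is also surjective. Take $N=\bigoplus_mh_{X_{f_m}}$, and compute both groups by (\ref{telescope}). Lifting the class of $(e_{f_n})_n$ gives $a_n\in N(X_{f_n})$ and $b_n\in N(X_{f_n\lambda})$ with
\[e_{f_n}=a_n-a_{n+1}u_{f_{n+1},f_n}+b_nu_{f_n\lambda,f_n}.\]
Composing with $u_{f_n}$ and summing over $n\le m$, we obtain
\[\sum_{n\le m}e_{f_n}u_{f_n}=a_0-a_{m+1}u_{f_{m+1}}+\Big(\sum_{n\le m}b_nu_{f_n\lambda,\lambda}\Big)u_\lambda.\]
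Choose $m$ so that the $m$th component of $a_0$ is zero. Since $u_{f_{m+1}}$ factors through $u_{f_m\mu}$, the $m$th component of this equation is (\ref{identity}) with $f=f_m$.
\end{proof}

When $\Lambda$ is a subset of a ring, we use the same letter for a monomial and its value in the ring. The degree of a monomial is its number of formal factors.

\begin{prop}\label{b}
If $\delta(R)\le1$, then $R$ satisfies {\rm(b)}.
\end{prop}
\begin{proof}
Let $\p$ be a non-minimal prime, and choose $\mu\in\p\cap\Sigma$. Consider the $\Sigma$-system in which $X_f=R$ and $u_{g,f}$ is multiplication by $g/f$. Let $\Lambda'\subseteq\Sigma$ be given by Lemma \ref{factor}.

Let $\q$ be comparable with $\p$, and let $\mathfrak r\subseteq\q$ be a height one prime. Choose $\lambda\in\mathfrak r\cap\Sigma$. Equation (\ref{identity}) reads $(1-a\mu)f=b\lambda$ with $a,b\in R$. The larger of $\p$ and $\q$ contains both $\mu$ and $\mathfrak r$, so $1-a\mu\notin\mathfrak r$. Thus $f\in\mathfrak r$, and $\mathfrak r$ meets $\Lambda'$. By Lemma \ref{count primes}, there are countably many such $\q$.
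\end{proof}

\begin{prop}\label{b prime}
If $\delta(R)\le1$ in the derived case, then $R$ satisfies {\rm(b$'$)}.
\end{prop}
\begin{proof}
By Proposition \ref{b}, we need only show that $\spec R/\p$ is countable when $\p$ is minimal and $R_\p$ is not a field. Choose $\pi\in R$ with annihilator $\p$. Since $\p R_\p\ne0$, we have $\pi\in\p$, and so $\pi^2=0$. Let $Y_n$ be the complex with $R$ in degrees $-n,\ldots,0$ and multiplication by $\pi$ between consecutive terms. Put $\Lambda=R\setminus\p$ and $X_f=Y_{\deg f}$, and let $u_{g,f}$ be $g/f$ times the inclusion. Apply Lemma \ref{factor} with any $\mu$.

Suppose a chain map $Y_{n+1}\to Y_n$ is multiplication by $a_i$ in degree $-i$. Then $\pi a_0=\pi a_1=\cdots=\pi a_n=0$, so $a_0\in\p$. Homotopic maps agree modulo $\p$. The degree zero part of (\ref{identity}) therefore shows that $\lambda$ divides $f$ in $R/\p$. Since $\lambda\in R\setminus\p$ was arbitrary, every nonzero prime of $R/\p$ meets the image of $\Lambda'$. Now apply Lemma \ref{count primes} to $R/\p$.
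\end{proof}

\section{Restrictions on the Residue Fields}

In this section $(R,\m)$ is a local ring whose residue field $k$ is uncountable. A bar denotes reduction modulo $\m$. Let $S=R[U,V]$ and $\bar S=k[U,V]$, graded by degree.

\begin{definition}\label{rigid}
Let $P=\bigoplus_{n\ge0}P_n$ be a graded $S$-module, or a complex of graded $S$-modules in the derived case, with $P_n\in\A$ for all $n$. We call $P$ a \emph{pencil} if one can assign to each morphism $\varphi:P_r\to P_n$ in $\A$ a $k$-linear map $\varphi_*:\bar S_r\to\bar S_n$ so that
\begin{itemize}
\item[(i)] the assignment is additive, $\mathrm{id}_*=\mathrm{id}$, and $(\varphi\circ s)_*=\varphi_*\circ\bar s$ for each homogeneous $s\in S$, acting by multiplication, and
\item[(ii)] $V\varphi_*(Uw)=U\varphi_*(Vw)$ for all $w\in\bar S_{r-1}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{pencil}
If there is a pencil, then $\delta(R)\ge2$.
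\end{lemma}
\begin{proof}
By (ii), the rational function $c=\varphi_*(U^jV^{r-j})/U^jV^{r-j}$ does not depend on $j$. Both $cU^r$ and $cV^r$ are polynomials, so $c$ is a polynomial. Hence $\varphi_*$ is multiplication by a form of degree $n-r$. In particular, $\varphi_*=0$ when $r>n$.

Let $\Lambda$ consist of the forms $U+tV$, where $t$ runs through a set of representatives for $k$. Put $X_f=P_{\deg f}$, and let $u_{g,f}$ be multiplication by $g/f$. Suppose $\delta(R)\le1$. Apply Lemma \ref{factor} with any $\mu$, and choose $\lambda\in\Lambda\setminus\Lambda'$. By (i), equation (\ref{identity}) gives $\bar f=a_*(\bar f\bar\mu)+b_*(\bar\lambda)$. Here $a_*=0$ and $b_*$ is multiplication by a form, so $\bar\lambda$ divides $\bar f$. This is impossible, since $\bar f$ is a product of linear forms none of which is proportional to $\bar\lambda$.
\end{proof}

Our first pencil is a version of the family of preprojective Kronecker modules; compare \cite{BBL}.

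\begin{prop}\label{a}
If $\m$ is not principal, then $\delta(R)\ge2$.
\end{prop}
\begin{proof}
Choose $x,y\in\m$ that are linearly independent in $\m/\m^2$, and let $g=yU-xV$. In the module case, let $P=S/gS$. In the derived case, let $P$ be the complex $S(-1)\xrightarrow{g}S$ in degrees $-1$ and $0$.

In either case, a morphism $\varphi:P_r\to P_n$ is induced by $R$-linear maps $\varphi_0:S_r\to S_n$ and $\varphi_1:S_{r-1}\to S_{n-1}$ with $\varphi_0(gw)=g\varphi_1(w)$. Since $g\in\m S$, the map $\varphi_*=\bar\varphi_0$ depends only on $\varphi$, and (i) holds. Comparing the coefficients of $x$ and $y$ modulo $\m^2$ gives $\bar\varphi_0(Uw)=U\bar\varphi_1(w)$ and $\bar\varphi_0(Vw)=V\bar\varphi_1(w)$. This proves (ii), and Lemma \ref{pencil} applies.
\end{proof}

For algebraically closed $k$ and $\ell\ge3$, the algebra $k[t]/(t^\ell)$ is known to be derived wild \cite{BDF}. We need an explicit pencil that also works when $R$ contains no field. Its shape is adapted from Birkhoff's family of subgroups of a finite abelian group \cite{Birkhoff}.

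\begin{prop}\label{a prime}
If $\m$ is principal and $R$ has finite length $\ell\ge3$, then $\delta(R)\ge2$ in the derived case.
\end{prop}
\begin{proof}
Let $\m=\pi R$ and $\sigma=\pi^{\ell-1}$. Then $\sigma\m=0$ and $0\ne\sigma\in\m^2$. So for $x\in R$,
\begin{equation}\label{units}
\text{if }\sigma x=0\text{ or }\pi x\in\sigma R,\text{ then }\bar x=0.
\end{equation}
We define four complexes, which we call strings. Each has one copy of the indicated module in every degree of the indicated range.
\[
\begin{array}{c|cccc}
\text{string}&1&2&3&4\\ \hline
\text{module}&S(-1)&S&S&S\\
\text{degrees}&0,\ldots,7&2,\ldots,5&3,\ldots,10&5,\ldots,8
\end{array}
\]
The differentials in each string are $\pi,\sigma,\pi,\ldots,\sigma,\pi$, in this order. Let $d_s^i\in\{\pi,\sigma,0\}$ be the differential of string $s$ leaving degree $i$. Let $P$ be the direct sum of the strings, with $\sigma\theta$ added to the differential from degree $4$ to degree $5$. Here $\theta_{ts}$ maps string $s$ to string $t$, and its only nonzero entries are
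\[\theta_{31}=U,\qquad\theta_{41}=V,\qquad\theta_{32}=\theta_{42}=1.\]
Since $\sigma\m=0$, $P$ is a complex. Its differential is zero modulo $\m$, so homotopic maps $P_r\to P_n$ agree modulo $\m$.

Let $\varphi:P_r\to P_n$ be a chain map, and let $\varphi^i_{ts}$ be its component in degree $i$ from string $s$ to string $t$. Define $\varphi_*=\bar\varphi^4_{22}$. Then (i) holds, and we will prove (ii). With $\Delta=\theta\varphi^4-\varphi^5\theta$, the chain map condition reads
\begin{equation}\label{chain}
d^i_s\varphi^{i+1}_{ts}-d^i_t\varphi^i_{ts}=
\begin{cases}\sigma\Delta_{ts}&\text{if }i=4,\\0&\text{if }i\ne4.\end{cases}
\end{equation}

First let $s\in\{1,2\}$ and $t\in\{3,4\}$. If both strings occur in degree $j$, then string $s$ also occurs in degree $j-1$ and string $t$ also occurs in degree $j+1$. Moreover $d_s^{j-1}=d_t^j$, since both are $\pi$ for odd $j$ and $\sigma$ for even $j$. So the left sides of (\ref{chain}) cancel when we sum over $i$. By (\ref{units}),
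\begin{equation}\label{delta}
\bar\Delta_{ts}=0\qquad\text{for }s\in\{1,2\}\text{ and }t\in\{3,4\}.
\end{equation}

Next we use (\ref{chain}) and (\ref{units}) to show that four off-diagonal components vanish modulo $\m$.
\begin{enumerate}
\item For $(t,s)=(2,1)$, taking $i=1$ gives $\bar\varphi^2_{21}=0$. Then $i=2,3$ give $\bar\varphi^4_{21}=0$.
\item For $(t,s)=(1,2)$, taking $i=5$ gives $\bar\varphi^5_{12}=0$. Then $i=4$ gives $\pi(\varphi^5_{12}-\varphi^4_{12})=\sigma\Delta_{12}$, so $\bar\varphi^4_{12}=0$.
\item For $(t,s)=(3,4)$, taking $i=8$ gives $\bar\varphi^8_{34}=0$. Then $i=7,6,5$ give $\bar\varphi^5_{34}=0$.
\item For $t\in\{1,2\}$ and $s=3$, taking $i=3$ gives $\pi\varphi^4_{t3}=\sigma\varphi^3_{t3}$, so $\bar\varphi^4_{t3}=0$. Hence $\bar\Delta_{43}=0$. For $(t,s)=(4,3)$, taking $i=4$ now gives $\bar\varphi^5_{43}=0$.
\end{enumerate}
Thus (\ref{delta}) becomes $\bar\theta_{ts}\bar\varphi^4_{ss}=\bar\varphi^5_{tt}\bar\theta_{ts}$. For $s=2$, this says that $\bar\varphi^5_{33}=\bar\varphi^5_{44}=\varphi_*$. For $s=1$, it then says that $\varphi_*(Uw)=U\bar\varphi^4_{11}(w)$ and $\varphi_*(Vw)=V\bar\varphi^4_{11}(w)$. So $P$ is a pencil, and Lemma \ref{pencil} applies.
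\end{proof}

\section{Counting Modules and Complexes}

We now turn to sufficiency. In this section $R$ need not be local, but we assume that $\spec R$ is countable and that $R$ satisfies (a). Let $\Omega$ be the set of primes with uncountable residue field. For $\p\in\Omega$, the ring $R_\p$ is a discrete valuation ring or an Artinian principal ideal ring. So every finitely generated $R_\p$-module is a direct sum of cyclic modules.

\begin{lemma}\label{ideals}
The ring $R$ has countably many ideals.
\end{lemma}
\begin{proof}
By primary decomposition, it suffices to count the $\p$-primary ideals for one prime $\p$. Each of them is contracted from $R_\p/\p^nR_\p$ for some $n$. This Noetherian ring is countable if $\p\notin\Omega$, and it has finitely many ideals if $\p\in\Omega$.
\end{proof}

Since $R$ may be uncountable, so may its $\Ext$ modules. We will therefore use only certain extensions. Let $D^b$ be the derived category of bounded complexes of finitely generated $R$-modules.

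\begin{definition}
An exact triangle $M'\to M\to M''\to M'[1]$ in $D^b$ is \emph{admissible} if its last map vanishes at every $\p\in\Omega$. We then call $M$ an \emph{admissible extension} of $M''$ by $M'$.
\end{definition}

In particular, a short exact sequence of finitely generated modules is admissible if it splits at every $\p\in\Omega$.

\begin{lemma}\label{closure}
The closure of a countable subset of $D^b$ under admissible extensions has countably many isomorphism classes.
\end{lemma}
\begin{proof}
Fix $M'$ and $M''$. The module $\Hom(M'',M'[1])$ is finitely generated, and its formation commutes with localization. The elements vanishing at every $\p\in\Omega$ form a submodule whose support misses $\Omega$. This submodule has a finite filtration with factors $R/\q$, where $\q\notin\Omega$, so it is countable. Thus each pair has countably many admissible extensions, and the closure is reached in countably many steps.
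\end{proof}

\begin{prop}\label{count modules}
There are countably many finitely generated $R$-modules, up to isomorphism.
\end{prop}
\begin{proof}
By Lemmas \ref{ideals} and \ref{closure}, it suffices to obtain every finitely generated module by admissible extensions from the modules $I/J$, where $J\subseteq I$ are ideals. By Noetherian induction, it is enough to find in each finitely generated $M\ne0$ a nonzero submodule $M'\cong I/J$ such that $M'_\p$ is a direct summand of $M_\p$ for all $\p\in\Omega$.

Let $\q$ be maximal in $\Ass M$. If $\q\notin\Omega$, take $M'\cong R/\q$. This ring is countable, so no prime in $\Omega$ contains $\q$, and $M'_\p=0$ for all $\p\in\Omega$.

Suppose that $\q\in\Omega$. Then $M_\q$ has a nonzero cyclic direct summand $L$ of finite length, say $L\cong(R/J)_\q$ with $J$ a $\q$-primary ideal. Let $M'$ consist of the elements of $M$ that are killed by a power of $\q$ and whose images in $M_\q$ lie in $L$. Then $M'_\q=L$, and $\Ass M'=\{\q\}$ by the choice of $\q$. So $M'$ embeds in $L$, and clearing denominators gives $M'\cong I/J$ for some $I$.

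Let $\p\in\Omega$. If $\p\not\supseteq\q$, then $M'_\p=0$, and if $\p=\q$, then $M'_\p=L$. If $\p\supsetneq\q$, then $R_\p$ is a discrete valuation ring with fraction field $R_\q$. In this case $M'_\p$ is the preimage of $L$ in $M_\p$. Hence $M_\p/M'_\p$ embeds in the vector space $M_\q/L$, so it is torsion-free and therefore free. In every case $M'_\p$ is a direct summand.
\end{proof}

\begin{prop}\label{count complexes}
If $R$ also satisfies {\rm(a$'$)}, then there are countably many perfect complexes over $R$, up to isomorphism.
\end{prop}
\begin{proof}
Let $\p_1,\ldots,\p_r$ be the primes in $\Omega$ at which $R$ has length two. There are finitely many, since they are minimal. At every other $\p\in\Omega$, the ring $R_\p$ is a field or a discrete valuation ring, and so $\p$ contains no $\p_i$.

Suppose $X'\in D^b$ vanishes at every $\p_i$. Truncation triangles split over a hereditary ring, so the truncation triangles of $X'$ are admissible. By induction, $X'$ is obtained by admissible extensions from shifts of its cohomology modules. By Lemma \ref{closure} and Proposition \ref{count modules}, there are countably many such $X'$.

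Let $J_i$ be the kernel of $R\to R_{\p_i}$, and fix $\pi_i\in R$ generating $\p_iR_{\p_i}$. Let $\mathcal Y_i$ be the countable set of finite direct sums of shifts of complexes
\[R/J_i\xrightarrow{\pi_i}R/J_i\xrightarrow{\pi_i}\cdots\xrightarrow{\pi_i}R/J_i\]
with one or more terms. These complexes vanish at every prime not containing $\p_i$.

Now let $X$ be perfect. The differentials of a minimal free complex representing $X_{\p_i}$ are $\pi_i$ times linear maps over $k(\p_i)$. A finite sequence of linear maps between finite-dimensional spaces is a direct sum of chains of isomorphisms between one-dimensional spaces. Lifting bases shows that $X_{\p_i}\cong(Y_i)_{\p_i}$ for some $Y_i\in\mathcal Y_i$. After clearing denominators, we get a morphism $Y=\bigoplus_iY_i\to X$ that is an isomorphism at every $\p_i$. Its cone $X'$ vanishes at every $\p_i$, while $Y$ vanishes at the other primes of $\Omega$. So $X$ is an admissible extension of $X'$ by $Y$, and Lemma \ref{closure} finishes the proof.
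\end{proof}

\section{Construction of the Filtration}

We drop the assumptions of the previous section. The first lemma is a standard closure argument, of the kind applied to flat modules in \cite[Section 3]{HPS}.

\begin{lemma}\label{purify}
Let $\X$ be a countable subset of $\A$. Every countable subset of an object $M$ lies in a countably generated subobject $L$ such that $h_M(X)\to h_{M/L}(X)$ is surjective for all $X\in\X$.
\end{lemma}
\begin{proof}
Let $L_0$ be the subobject generated by the given subset. If $L_n$ is countably generated, then so is the kernel of $\Ext^1(X,L_n)\to\Ext^1(X,M)$ for each $X\in\X$. Since $\Ext^1(X,-)$ commutes with direct limits, there is a countably generated $L_{n+1}\supseteq L_n$ such that, for every $X\in\X$, this kernel maps to zero in $\Ext^1(X,L_{n+1})$. Let $L=\bigcup L_n$. Then $\Ext^1(X,L)\to\Ext^1(X,M)$ is injective for all $X\in\X$, and we conclude by (\ref{les}).
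\end{proof}

\begin{lemma}\label{filtration}
Let $C$ be a countable set of primes such that $\A(R_\p)$ has countably many isomorphism classes for each $\p\in C$. For every object $M$, the functor $h_M$ is the union of a continuous well-ordered chain $0=F_0\subseteq F_1\subseteq\cdots$ with the following property. For each $\alpha$, there are a countably generated object $L_\alpha$ and maps of functors
\[F_{\alpha+1}/F_\alpha\longrightarrow G_\alpha\longleftarrow h_{L_\alpha}\]
that are isomorphisms at $\p$ whenever $\p\in C$ or all terms of $M_\p$ are zero.
\end{lemma}
\begin{proof}
Choose a countable $\X\subseteq\A$ such that, for all $\p\in C$ and $X\in\A$, there is $X'\in\X$ with $X_\p\cong X'_\p$. Let $M_0=0$. If $M_\alpha\ne M$, apply Lemma \ref{purify} to a nonzero element of $M/M_\alpha$, and write the resulting subobject as $L_\alpha=M_{\alpha+1}/M_\alpha$. Take unions at limit ordinals. This chain eventually reaches $M$.

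By transfinite induction, $h_M(X)\to h_{M/M_\alpha}(X)$ is surjective for all $X\in\X$ and all $\alpha$. By the choice of $\X$, the maps $h_M\to h_{M/M_\alpha}$ and $h_{M/M_\alpha}\to h_{M/M_{\alpha+1}}$ are then surjective at every $\p\in C$. Let $F_\alpha$ and $G_\alpha$ be their respective kernels. The chain $(F_\alpha)$ is continuous because $h$ commutes with direct limits.

The natural map $F_{\alpha+1}/F_\alpha\to G_\alpha$ is injective, and it is surjective at each $\p\in C$. By (\ref{les}) and the remark following it, $h_{L_\alpha}\to G_\alpha$ is surjective, and it is injective at each $\p\in C$. If all terms of $M_\p$ are zero, then all three functors vanish at $\p$.
\end{proof}

For a bounded complex $H$ of functors, $\Ext^2(H,N)$ denotes $\Hom(H,N[2])$ in the derived category of functors. The proof of the next proposition adapts Auslander's lemma on filtrations \cite{Auslander}.

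\begin{prop}\label{vanishing}
Let $C$ be as in Lemma \ref{filtration}, let $M$ be an object, and let $T$ be a complex of projective $R$-modules in degrees $0$ and $1$. Suppose that for each $\p\notin C$, either $T_\p$ is acyclic or all terms of $M_\p$ are zero. Then $\Ext^2(T\otimes h_M,N)=0$ for every functor $N$.
\end{prop}
\begin{proof}
After tensoring with $T$, the two maps in Lemma \ref{filtration} are quasi-isomorphisms at every prime, so they are quasi-isomorphisms. By Lemma \ref{countably generated}, $T\otimes h_{L_\alpha}$ is quasi-isomorphic to a complex of projective functors in degrees $-1$, $0$, and $1$. Hence $\Ext^2(T\otimes(F_{\alpha+1}/F_\alpha),N)=0$ for all $\alpha$.

Let $I$ be an injective resolution of $N$, and let $J=\Hom_R(T,I)$. This is a complex of injective functors, and $\Ext^2(T\otimes G,N)=H^2\Hom(G,J)$ for every functor $G$. Given a cocycle $z:h_M\to J^2$, we construct compatible maps $y_\alpha:F_\alpha\to J^1$ with $dy_\alpha=z|_{F_\alpha}$. Let $y_0=0$, and take unions at limit ordinals. Given $y_\alpha$, extend it to a map $y'$ on $F_{\alpha+1}$ by injectivity. Then $z-dy'$ is a cocycle on $F_{\alpha+1}/F_\alpha$, so it equals $dy''$ for some $y'':F_{\alpha+1}/F_\alpha\to J^1$. Set $y_{\alpha+1}=y'+y''$. The union of these maps shows that $z$ is a coboundary.
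\end{proof}

The complexes $T$ that we need come from the following lemma. For a domain, it amounts to a direct sum decomposition of $Q/R$ of the kind studied in \cite{Lee}.

\begin{lemma}\label{classes}
Suppose $R$ satisfies {\rm(b)}. The non-minimal primes can be partitioned into countable classes $C$ with the following property. There are complexes $T_C$ of projective modules in degrees $0$ and $1$, with $(T_C)_\p$ acyclic for $\p\notin C$, and a quasi-isomorphism from $\bigoplus_CT_C$ to the complex $[R\to Q]$ in degrees $0$ and $1$. In particular, $\pd_RQ\le1$.
\end{lemma}
\begin{proof}
On the set of non-minimal primes, take the equivalence relation generated by comparability. Its classes are closed under specialization, and they are countable by (b).

Let $E$ be an injective resolution of $R$. For a specialization closed set $W$, let $\Gamma_WE$ be the subcomplex of elements supported in $W$. Each term of $E$ is a direct sum of injective hulls of modules $R/\p$, and $\Gamma_W$ selects the summands with $\p\in W$. This has two consequences. If $W$ is a disjoint union of specialization closed sets $W_j$, then $\Gamma_WE=\bigoplus_j\Gamma_{W_j}E$. If $W$ is the set of primes meeting a multiplicative set $\Sigma'$, then $\Gamma_WE$ is the kernel of the surjection $E\to\Sigma'^{-1}E$, and so it is isomorphic in $D(R)$ to $[R\to\Sigma'^{-1}R]$. Taking $\Sigma'=\Sigma$ gives $[R\to Q]\cong\bigoplus_C\Gamma_CE$.

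Given a class $C$, choose a countable multiplicative set $\Sigma'\subseteq\Sigma$ that meets every prime in $C$. Then $\Gamma_CE$ is a direct summand of $[R\to\Sigma'^{-1}R]$ in $D(R)$. The module $\Sigma'^{-1}R$ has a free resolution of length one, so $[R\to\Sigma'^{-1}R]$ has projective amplitude in $[0,1]$. The same is then true of its summand $\Gamma_CE$, which gives $T_C$. The isomorphism $\bigoplus_CT_C\cong[R\to Q]$ is represented by a chain map, since its source is a bounded complex of projectives. Finally, the cone of $\bigoplus_CT_C\to R$ is a projective resolution of $Q$ of length at most one.
\end{proof}

\section{Proofs of the Main Theorems}

By Theorem \ref{neeman}, the following statement contains both Theorem \ref{main modules} and Theorem \ref{main derived}.

\begin{theorem}
We have $\delta(R)\le1$ if and only if $R$ satisfies {\rm(a)} and {\rm(b)} in the module case, or {\rm(a$'$)} and {\rm(b$'$)} in the derived case.
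\end{theorem}
\begin{proof}
Suppose $\delta(R)\le1$. Propositions \ref{b} and \ref{b prime} give (b) and (b$'$). By Lemma \ref{localize}, $\delta(R_\p)\le1$ for all $\p$, so Propositions \ref{a} and \ref{a prime} give (a) and (a$'$).

Conversely, assume the conditions for the case at hand. Note that (a$'$) implies (a) and (b$'$) implies (b). Every $R_\p$ has countable spectrum by (b). So every $\A(R_\p)$ has countably many isomorphism classes, by Propositions \ref{count modules} and \ref{count complexes}. Thus any countable set of primes may be used in Proposition \ref{vanishing}.

Let $M$ be an object and $N$ a functor. We must show that $\Ext^2(h_M,N)=0$. The quasi-isomorphism in Lemma \ref{classes} is between bounded complexes of flat modules, so it remains one after tensoring with $h_M$. This gives an exact sequence
\[\Ext^2(h_M\otimes Q,N)\to\Ext^2(h_M,N)\to\prod_C\Ext^2(T_C\otimes h_M,N).\]
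The last term is zero by Proposition \ref{vanishing}. Also, $h_M\otimes Q$ is the direct sum of the functors $h_{M_\p}$ with $\p$ minimal. So it remains to prove that $\pd h_{M_\p}\le1$ for each minimal prime $\p$, where $M_\p$ is regarded as an object over $R$.

First suppose that only countably many primes contain $\p$, and let $C$ be the set of these primes. A power of $\p$ kills $M_\p$, so its terms vanish at every prime outside $C$. Proposition \ref{vanishing}, with $T=R$, gives $\pd h_{M_\p}\le1$.

Now suppose that uncountably many primes contain $\p$. Then $k(\p)$ is uncountable. In the module case, $R_\p$ is an Artinian principal ideal ring by (a), so every $R_\p$-module is a direct sum of cyclic modules \cite{Koethe}. In the derived case, $R_\p$ is a field by (b$'$), so $M_\p$ is quasi-isomorphic to a direct sum of shifts of $R_\p$. Either way, $h_{M_\p}$ is a direct sum of functors $h_X\otimes R_\p$ with $X\in\A$. Each of these is a direct summand of $h_X\otimes Q$. Since $Q$ is flat, tensoring a projective resolution of $Q$ with $h_X$ gives a projective resolution of $h_X\otimes Q$. By Lemma \ref{classes}, we conclude that $\pd h_{M_\p}\le1$.
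\end{proof}

Hrbek, Positselski, and Sl\'avik proved that when $\spec R$ is countable, statement (3) below holds for flat modules. They asked whether it then holds for all modules \cite[Remark 3.6]{HPS}. The answer is that one must count ideals rather than primes.

\begin{cor}\label{countable}
The following are equivalent.
\begin{enumerate}
\item $R$ has countably many ideals.
\item $R$ has countably many finitely generated modules, up to isomorphism.
\item Every countable subset of an $R$-module lies in a countably generated pure submodule.
\item $R$ has countable spectrum and pure global dimension at most one.
\end{enumerate}
If $R$ is semilocal, the requirement of countable spectrum can be omitted from {\rm(4)}.
\end{cor}
\begin{proof}
Assume (1). If $x,y\in\p R_\p$ are independent modulo $\p^2R_\p$, then the ideals $(x+ty)R_\p+\p^2R_\p$ are distinct for distinct residues of $t$ in $k(\p)$. So (a) holds, and Proposition \ref{count modules} gives (2). Lemma \ref{purify} shows that (2) implies (3).

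Assume (3). Every module $M$ is then the union of a continuous chain of pure submodules with countably generated factors $L_\alpha$. So $h_M$ has a filtration with factors $h_{L_\alpha}$, and $\pd h_M\le1$ as in the proof of Proposition \ref{vanishing}. Next, a nonzero pure submodule of $k(\p)$ is divisible over $R/\p$, so it equals $k(\p)$. Hence $k(\p)$ is countably generated over $R/\p$. Every nonzero prime of $R/\p$ contains the denominator of one of the generators, so $\spec R/\p$ is countable by Lemma \ref{count primes}. Taking $\p$ minimal gives (4).

Finally, (4) implies (1) by Theorem \ref{main modules} and Lemma \ref{ideals}. For a semilocal ring, (b) already forces the spectrum to be countable.
\end{proof}

For a reduced ring, (a) is equivalent to (a$'$) and (b) is equivalent to (b$'$). We therefore obtain the following, which was proved for hereditary rings in \cite{CKN}.

\begin{cor}\label{reduced}
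If $R$ is reduced, then $D(R)$ satisfies Brown--Adams representability if and only if $R$ has pure global dimension at most one.
\end{cor}

We close with examples of each possible outcome.

\begin{example}
For each $n\ge2$, Loepp and Michaelsen construct an uncountable $n$-dimensional regular local ring, and show that it has countably many ideals \cite[Section 6]{LM}. By Corollaries \ref{countable} and \ref{reduced}, this ring has pure global dimension one, and its derived category satisfies Brown--Adams representability. Both conclusions also hold for $\Z_p[t]/(t^2)$ and for $\Z_p[G]$, where $\Z_p$ is the ring of $p$-adic integers and $G$ is a finite abelian group.

Both conclusions fail for $\C[[t^2,t^3]]$, which satisfies (b) but not (a). They also fail for $\Z_p[[t]]$, which satisfies (a) but not (b).

Finally, the rings $\C[t]/(t^\ell)$ all have pure global dimension zero, but Brown--Adams representability holds only for $\ell\le2$. So pure-injectivity of all modules is not sufficient for representability, even for a finite-dimensional local algebra; compare the statement about such algebras in the introduction of \cite{Bird}.
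\end{example}

\end{document}
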